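\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\N}{\mathcal N}
\renewcommand{\TH}{\mathcal T_H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\ba}{\mathbf a}
\newcommand{\with}{\,:\,}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A multiscale method without logarithmic overhead]{A multiscale method without logarithmic overhead for spatial network models}
\author{Claude}
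\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the coarse-scale approximation of spatial network models by basis functions whose supports have diameter $O(H)$, where $H$ is the coarse scale. For rough coefficients, the available methods of optimal order lose a power of $|\log H|$ in the size of the supports or in the number of basis functions. We construct an algebraic method of optimal order that needs only $O(\log|\log H|)$ functions per element on any network with uniform volume growth and a Poincar\'e inequality. If the network is locally close to $\R^d$, as for finite element discretizations with arbitrary coefficients of bounded contrast, the dimension and the number of non-zero stiffness entries are both $O(H^{-d})$, which is optimal. Two counterexamples complete the picture. On general networks, the double logarithm is necessary up to a triple logarithm. For elliptic equations in three dimensions, the number of functions per element is bounded on average but cannot be bounded uniformly.
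\end{abstract}

\maketitle

\section{Introduction}

Fibre materials, porous media, and vascular systems are often described by graphs whose edges carry a length. Diffusion on such a spatial network leads to a large linear system
\[
Ku=f,
\]
where $K$ is comparable to a graph Laplacian but may vary arbitrarily from node to node. Fine discretizations of elliptic equations with rough coefficients have the same form. Given a coarse scale $H$, one looks for a small space that approximates $u$ to order $H$ in the energy norm for all source terms. For smooth problems in $d$ dimensions, finite elements achieve this with $O(H^{-d})$ basis functions whose supports have diameter $O(H)$.

For rough problems, the available methods miss this benchmark by a power of $|\log H|$. The Localized Orthogonal Decomposition (LOD) \cite{MP14} has been carried over to networks in \cite{EGHKM24}, and to a fully algebraic setting by Hauck, Maier, and M\aa lqvist \cite{HMM23}. Their main theorem bounds the error by $C(H+\ell^{d/2}e^{-c\ell})|f|_{M^{-1}}$ for supports of $\ell$ element layers, so that one takes $\ell\simeq|\log H|$. The contrast-robust method of \cite{ZZYC26} also needs a growing number of layers. Super-localization \cite{HP23,HM22} aims at $\ell\simeq|\log H|^{(d-1)/d}$. Spectral generalized finite element methods \cite{BL11,MSD22,Ma26} keep the supports fixed and enlarge the local spaces instead. The best bound for them is $O(|\log H|^{d-1})$ functions per element; see \cite{HMP26} and the work of Jin cited there. Ye \cite{Ye26} showed that no method with fixed supports and a fixed number of functions per element converges uniformly if it only sees the coefficient on a fixed number of layers. He left open what is possible if more of the coefficient may be used.

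In this paper, we separate the support of a basis function, which has radius $3H$, from the patch on which it is computed, which has radius of order $H^{1-\varepsilon}$ for an arbitrary fixed $\varepsilon>0$. The resulting method has the first- and second-order accuracy of \cite{HMM23}. On every network with uniform volume growth and a Poincar\'e inequality, it needs $O(\log|\log H|)$ functions per element, and a fixed number already gives the rate $H^{1-\theta}$ for any prescribed $\theta>0$ (Theorem~\ref{thm:general}). Our main result, Theorem~\ref{thm:main}, removes the overhead altogether for networks that are locally close to $\R^d$: both the dimension and the number of non-zero stiffness entries are $O(H^{-d})$. This is false for general networks (Theorem~\ref{thm:lower}). Moreover, even for elliptic equations in $\R^3$, the bound on the average number of functions per element cannot be replaced by a uniform one (Theorem~\ref{thm:uniform}). In three dimensions and for sufficiently large contrast, the question of \cite{Ye26} thus has a positive answer for the total dimension and a negative one for the local multiplicity. Our results concern the size of the coarse model. We do not claim a lower cost for computing its basis.

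The proofs use several known ideas. Local eigenproblems glued by a partition of unity are taken from \cite{BL11,MSD22}. The dimension count for general networks builds on \cite{CM97} and on the determinant argument of Li and Wang \cite{LW00}, which is also used in \cite{HMP26}. For the main result, we show that an arbitrary coefficient is almost homogenized at most locations and scales, in the spirit of quantitative differentiation \cite{Dor85}. The tools are subadditive energies \cite{AKM19}, oscillating test functions \cite{MT97}, the compactness method of \cite{AL87}, and a three-ball inequality of the type used in \cite{Sim85}. The two counterexamples adapt Laakso's spaces \cite{Laa00} and the mode conversion of Pli\'s and Miller \cite{Pli63,Mil74}.

We describe the model in Section~\ref{sec:model} and the assumptions on the network in Section~\ref{sec:network}. Section~\ref{sec:method} defines the method and estimates its error. The size of the coarse space is bounded in Section~\ref{sec:general} for general networks and in Section~\ref{sec:flat} for flat ones. Section~\ref{sec:lower} contains the lower bounds.

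\section{A spatial network model}\label{sec:model}

We follow the notation of \cite{HMM23}. Let $\mathcal G=(\N,\mathcal E)$ be a finite connected graph. We write $x\sim y$ for adjacent nodes and $|x-y|>0$ for the length of their edge. Only these lengths matter, so no embedding is needed. Let $\hat V$ be the space of real functions on $\N$, with Euclidean inner product $(\cdot,\cdot)$, and let $V$ be the subspace of functions that vanish on a non-empty set $\Gamma\subset\N$ of Dirichlet nodes.

\subsection{Model problem}
For a fixed $\alpha\in\R$ and $x\in\N$, we set $m_x\coloneqq\frac12\sum_{y\sim x}|x-y|^{2-\alpha}$ and
\[
(M_xv,w)\coloneqq m_xv(x)w(x),\qquad
(L_xv,w)\coloneqq\frac12\sum_{y\sim x}\frac{[v(y)-v(x)][w(y)-w(x)]}{|x-y|^\alpha}.
\]
For $S\subset\N$, let $m(S)\coloneqq\sum_{x\in S}m_x$, $M_S\coloneqq\sum_{x\in S}M_x$, and $|v|_{M,S}^2\coloneqq(M_Sv,v)$. We use the same notation for $L$ and $K$, and we drop the index $S=\N$. Given $f\in\hat V$, we seek $u\in V$ with
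\begin{equation}\label{eq:problem}
(Ku,v)=(f,v)\qquad\text{for all }v\in V.
\end{equation}

\begin{assumption}[Properties of $K$]\label{ass:K}
We have $K=\sum_{x\in\N}K_x$ with symmetric operators $K_x$, and there are constants $0<\gamma\le\gamma'$ such that
\[
\gamma\,(L_xv,v)\le(K_xv,v)\le\gamma'\,(L_xv,v)\qquad\text{for all }x\in\N,\ v\in\hat V.
\]
\end{assumption}

This is the nodewise form of the spectral bounds in \cite{HMM23}. It implies that $(K_xv,w)$ is an inner product of the vectors $\nabla_xv\coloneqq(v(y)-v(x))_{y\sim x}$ and $\nabla_xw$. Its norm is equivalent to $|\nabla_xv|_x\coloneqq(L_xv,v)^{1/2}$.

Multiplying $M$, $L$, $K$, and $f$ by a common factor affects none of our results, so we normalize $m(\N)=1$. We write $g\coloneqq M^{-1}f$ and $|f|_{M^{-1}}\coloneqq|g|_M$. For $v\in V$, we define $Av\in V$ by $Av\coloneqq M^{-1}Kv$ on $\N\setminus\Gamma$. Then \eqref{eq:problem} says that $Au=g$ on $\N\setminus\Gamma$.

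\subsection{Examples}
Assumption~\ref{ass:K} holds for graph Laplacians with edge weights $\gamma_{xy}|x-y|^{-\alpha}$, where $\gamma\le\gamma_{xy}\le\gamma'$. It also holds, with $\alpha=2-d$, for linear finite elements on shape-regular meshes in $\R^d$ and any symmetric, bounded, uniformly elliptic coefficient. In that case, one distributes each element matrix equally among the vertices of the element.

\section{Coarse partition and assumptions on the network}\label{sec:network}

This section states the hypotheses, builds a partition of unity, and provides two local estimates. We denote by $\dist$ the graph distance with respect to the edge lengths, and by $B(x,R)\subset\N$ the closed balls.

\subsection{Network assumptions}

\begin{assumption}[Network]\label{ass:N}
There are constants $d\in\mathbb N$ and $\sigma,\mu,\kappa,C_{\mathrm{fr}}\ge1$ such that the following holds for all $x\in\N$ and $H\le R\le1$.
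\begin{enumerate}
\item \emph{(Locality):} Every edge has length at most $H$.
\item \emph{(Volume growth):} $\sigma^{-1}R^d\le m(B(x,R))\le\sigma R^d$.
\item \emph{(Poincar\'e inequality):} $\min_{t\in\R}|v-t|_{M,B(x,R)}\le\mu R\,|v|_{L,B(x,\kappa R)}$ for $v\in\hat V$.
\item \emph{(Friedrichs inequality):} $|v|_M\le C_{\mathrm{fr}}|v|_L$ for $v\in V$.
\end{enumerate}
\end{assumption}

These conditions take the place of the isoperimetric, shape, partition of unity, and patch assumptions that \cite{HMM23} imposes on a hierarchy of partitions. Note that we use them on a range of scales above $H$, and not only at the scale $H$. They hold for quasi-uniform finite element meshes of size at most $H$ on a Lipschitz polytope of unit size with Dirichlet boundary, with constants independent of the mesh size.

From now on, Assumptions~\ref{ass:K} and~\ref{ass:N} are in force. We fix $\varepsilon\in(0,1)$, set
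\[
\rho\coloneqq H^{1-\varepsilon},
\]
and suppose that $H\le H_0$. The positive constants $c$, $C$, $H_0$, and $\tau_0$ depend only on $\varepsilon$ and on the constants in the assumptions. We often use the following consequence of the volume growth: if $2H\le r\le\min\{R,1\}$, a ball of radius $R$ contains at most $C(R/r)^d$ nodes with mutual distances larger than $r$.

\subsection{Partition and partition of unity}
Choose a maximal set of nodes with mutual distances larger than $2H$, and assign every node to a nearest one. This gives a partition $\TH$ into elements $T$ with centers $z_T$, and $\#\TH\simeq H^{-d}$. We define
\[
\Lambda_T\coloneqq\frac{\tilde\Lambda_T}{\sum_{T'\in\TH}\tilde\Lambda_{T'}},\qquad
\tilde\Lambda_T\coloneqq\max\{0,\,3H-\dist(\cdot,z_T)\}.
\]
The denominator is at least $H$, and the supports have bounded overlap. Hence, the $\Lambda_T$ form a partition of unity, have Lipschitz constant at most $C/H$, and are supported in $B(z_T,3H)$.

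\subsection{Local estimates}
We measure functions on balls by
\[
\|v\|_{z,R}^2\coloneqq|v|_{M,B(z,R)}^2+R^2|v|_{L,B(z,R)}^2.
\]

\begin{lemma}[Caccioppoli inequality]\label{l:cacc}
Let $R\ge8H$ and $B=B(z,R)$. For all $v\in V$,
\[
\|v\|_{z,R/2}^2\le C\big(|v|_{M,B}^2+H^2|v|_{L,B}^2+R^4|Av|_{M,B}^2\big).
\]
\end{lemma}

\begin{proof}
Let $0\le\eta\le1$ equal one on $B(z,R/2)$, vanish outside $B(z,3R/4)$, and have Lipschitz constant $4/R$. Then
\[
\nabla_x(\eta^2v)=\eta(x)^2\nabla_xv+2\eta(x)e_x+e_x',
\]
where $e_x$ and $e_x'$ have the entries $v(y)[\eta(y)-\eta(x)]$ and $v(y)[\eta(y)-\eta(x)]^2$. They vanish for $x\notin B$ and satisfy $\sum_x|e_x|_x^2\le16R^{-2}|v|_{M,B}^2$ and $|e_x'|_x\le4(H/R)|e_x|_x$. The identity $(Kv,\eta^2v)=(MAv,\eta^2v)$ and Young's inequality give
\[
\sum_x\eta(x)^2|\nabla_xv|_x^2\le C\big(|Av|_{M,B}|v|_{M,B}+R^{-2}|v|_{M,B}^2+HR^{-2}|v|_{L,B}|v|_{M,B}\big).
\]
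We multiply by $R^2$ and apply Young's inequality again.
\end{proof}

\begin{lemma}[Decay under constraints]\label{l:step}
For every $\delta>0$ there is a constant $C_\delta$ with the following property. For $z\in\N$ and $C_\delta H\le R\le1$, there is a subspace of $V$ of codimension at most $C_\delta$ on which
\[
\|v\|_{z,R/4}^2\le\delta\|v\|_{z,R}^2+CR^4|Av|_{M,B(z,R)}^2.
\]
\end{lemma}

\begin{proof}
Let $t\le1/(8\kappa)$ and $tR\ge2H$. Take a maximal set of nodes in $B(z,R/2)$ with mutual distances larger than $tR$. The at most $Ct^{-d}$ balls of radius $tR$ around them cover $B(z,R/2)$. Their $\kappa$-fold enlargements lie in $B(z,R)$ and have bounded overlap. If the $M$-average of $v$ vanishes on each of these balls, the Poincar\'e inequality gives $|v|_{M,B(z,R/2)}^2\le Ct^2\|v\|_{z,R}^2$. We insert this into Lemma~\ref{l:cacc} with radius $R/2$, use $H\le tR$, and choose $t$ small.
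\end{proof}

\section{Coarse-scale approximation with fixed supports}\label{sec:method}

The coarse space is built from one eigenproblem per element. For $T\in\TH$, let the patch $P_T$ consist of $B(z_T,2\rho)$ and all adjacent nodes, and let $V_{P_T}$ be the restriction of $V$ to $P_T$. With the weight $w_T\coloneqq(1+\dist(\cdot,z_T)/H)^{-(2d+3)}$, we define
\[
b_T(v)\coloneqq H^4\,|w_T^{1/2}Av|_{M,B(z_T,\rho)}^2+H^{d+6}\,\|v\|_{z_T,2\rho}^2.
\]
This is a positive definite quadratic form on $V_{P_T}$. We consider the eigenproblem
\begin{equation}\label{eq:evp}
H^2\,(K\Lambda_T\psi,\Lambda_Tv)=\lambda\,b_T(\psi,v)\qquad\text{for all }v\in V_{P_T},
\end{equation}
where $b_T(\cdot,\cdot)$ is the associated bilinear form. For a threshold $\tau>0$, let $n_T(\tau)$ be the number of eigenvalues larger than $\tau^2$, and let $\psi_{T,i}$ be the corresponding eigenfunctions. Further, let $\phi_T\in V$ be the function that is supported in $B(z_T,\rho)$ and satisfies $A\phi_T=1$ on $B(z_T,\rho)\setminus\Gamma$. We set
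\[
V_H^\tau\coloneqq\sum_{T\in\TH}V_T,\qquad
V_T\coloneqq\spn\{\Lambda_T\phi_T,\ \Lambda_T\psi_{T,1},\dots,\Lambda_T\psi_{T,n_T(\tau)}\}.
\]
The method seeks $u_H\in V_H^\tau$ with $(Ku_H,v)=(f,v)$ for all $v\in V_H^\tau$.

We select a basis among the above generators. Each of them is supported in a ball $B(z_T,3H)$, and each element interacts with boundedly many others. Hence, the dimension of $V_H^\tau$ and the number of non-zero stiffness entries are both at most $C\sum_T(1+n_T(\tau))^2$.

\begin{theorem}[Error estimate]\label{thm:error}
For every $\tau>0$ and $f\in\hat V$, we have with $g=M^{-1}f$ that
\[
|u-u_H|_L\le C\tau\min\big\{H|g|_M,\ H^2(|g|_L+|g|_M)\big\}.
\]
\end{theorem}

\begin{proof}
Let $t_T\in\R$. Expanding $u-t_T\phi_T$ in eigenfunctions, we find $v_T\in V_T$ with $H^2|\Lambda_Tu-v_T|_K^2\le\tau^2b_T(u-t_T\phi_T)$. Galerkin optimality and the bounded overlap give
\[
|u-u_H|_L^2\le C\tau^2H^{-2}\sum_Tb_T(u-t_T\phi_T).
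\]
Every node lies in at most $CH^{-d}$ patches, and $|u|_M+|u|_L\le C|g|_M$. Thus, $H^{d+6}\sum_T\|u\|_{z_T,2\rho}^2\le CH^6|g|_M^2$. Since $\sum_Tw_T\le C$, the choice $t_T=0$ proves the first bound.

For the second bound, let $B_k\coloneqq B(z_T,2^kH)$ and let $t_T$ be the $M$-average of $g$ on $B_0$. The Friedrichs inequality gives $\|\phi_T\|_{z_T,2\rho}\le C$, so that
\[
H^{d+6}\sum_Tt_T^2\|\phi_T\|_{z_T,2\rho}^2\le CH^6|g|_M^2.
\]
Since $m(B_k)\le C2^{kd}m(B_0)$, we have for $2^kH\le2\rho$ that
\[
|g-t_T|_{M,B_k}^2\le C2^{kd}\min_t|g-t|_{M,B_k}^2\le C2^{k(d+2)}H^2|g|_{L,B(z_T,\kappa2^kH)}^2.
\]
For fixed $k$, the balls on the right overlap at most $C2^{kd}$ times. Splitting into dyadic annuli, we obtain
\[
\sum_T|w_T^{1/2}(g-t_T)|_{M,B(z_T,\rho)}^2\le CH^2|g|_L^2\sum_{k\ge0}2^{-k(2d+3)}2^{k(2d+2)}\le CH^2|g|_L^2.
\]
As $A(u-t_T\phi_T)=g-t_T$ on $B(z_T,\rho)\setminus\Gamma$, the second bound follows.
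\end{proof}

It remains to count eigenvalues. We record three facts for this purpose. With $q\coloneqq(2d+7)/\varepsilon$, the definition of $b_T$ gives for $H\le R\le\rho$ that
\begin{equation}\label{eq:b}
R^4|Av|_{M,B(z_T,R)}^2\le C(R/H)^q\,b_T(v),\qquad
\|v\|_{z_T,\rho}^2\le(\rho/H)^q\,b_T(v).
\end{equation}
Moreover, $H^2|\Lambda_Tv|_K^2\le C\|v\|_{z_T,4H}^2$. By the min-max principle, it follows that
\begin{equation}\label{eq:minmax}
\text{if }\ \|v\|_{z_T,4H}^2\le\beta\,b_T(v)\ \text{ on a subspace of codimension }n,\ \text{ then }\ n_T(C\sqrt\beta)\le n.
\end{equation}

\section{Local dimension for general networks}\label{sec:general}

Applying Lemma~\ref{l:step} on every scale between $H$ and $\rho$ would cost $O(|\log H|)$ constraints. We show that a bounded number suffices for each range of scales over which $\log(R/H)$ doubles.

\begin{theorem}[Doubly logarithmic bound]\label{thm:general}
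There is a constant $\tau_0\ge2$ such that
\[
n_T(\tau)\le C\log\Big(2+\frac{|\log H|}{\log\tau}\Big)\qquad\text{for all }T\in\TH,\ \tau\ge\tau_0.
\]
In particular, $C\log|\log H|$ functions per element give the error $CH|f|_{M^{-1}}$. For $\theta\in(0,1)$ and $H^{-\theta}\ge\tau_0$, $C\log(2+1/\theta)$ functions per element give the error $CH^{1-\theta}|f|_{M^{-1}}$.
\end{theorem}

\begin{proof}
Fix $T$ and write $b\coloneqq b_T$ and $F_k(v)\coloneqq\|v\|_{z_T,4^kH}^2$. These quadratic forms increase with $k$. Let $k^*$ be the largest $k$ with $4^kH\le\rho$, and set $\beta\coloneqq4^{q+1}$ and $\delta\coloneqq\beta^{-4}/2$. By Lemma~\ref{l:step} and \eqref{eq:b}, there is a constant $k_0\ge1$ such that, for each $k_0<k\le k^*$,
\begin{equation}\label{eq:step}
F_{k-1}\le\delta F_k+\tfrac12\beta^kb\quad\text{on a subspace of codimension at most }C_\delta.
\end{equation}
Let $I(k)$ be the number of eigenvalues of $F_k$ relative to $b$ that exceed $\beta^{2k}$. By \eqref{eq:b}, $I(k^*)=0$. We claim that
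\begin{equation}\label{eq:I}
I(j)\le I(k)+2C_\delta\qquad\text{for }k_0\le j<k\le\min\{2j,k^*\}.
\end{equation}

There is a subspace $Z$ of dimension $n\ge I(j)-I(k)$ on which $F_j\ge\beta^{2j}b$ and $F_k\le\beta^{2k}b$. We may suppose that $n>C_\delta$. For $j<i\le k$, we have $\beta^ib\le\beta^{2j}b\le F_{i-1}$ on $Z$. Hence, \eqref{eq:step} gives $F_{i-1}\le2\delta F_i$ on a subspace of $Z$ of dimension at least $n-C_\delta$, while $F_{i-1}\le F_i$ on all of $Z$. Taking determinants on $Z$ relative to $b$, we get $\det F_{i-1}\le(2\delta)^{n-C_\delta}\det F_i$. Therefore,
\[
\beta^{2jn}\le\det F_j\le\beta^{-4(n-C_\delta)(k-j)}\det F_k\le\beta^{-4(n-C_\delta)(k-j)}\beta^{2kn}.
\]
This means $4(n-C_\delta)\le2n$, and \eqref{eq:I} follows.

Iterating \eqref{eq:I} yields $I(j)\le2C_\delta\lceil\log_2(k^*/j)\rceil$ for $k_0\le j\le k^*$. By \eqref{eq:minmax}, we have $n_T(C\beta^j)\le I(j)$. We choose $j\coloneqq\min\{k^*,\lfloor\log\tau/(2\log\beta)\rfloor\}$. If $\tau_0$ is large and $H_0$ is small, then $j\ge k_0$ and $C\beta^j\le\tau$, which proves the bound. The last two statements follow from Theorem~\ref{thm:error} with $\tau=\tau_0$ and $\tau=H^{-\theta}$.
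\end{proof}

\section{Optimal dimension for flat networks}\label{sec:flat}

We now remove the double logarithm for networks that resemble $\R^d$ around most elements. Fix $\nu\ge1$; constants may depend on $\nu$ in this section. We call a ball $B=B(z,\rho)$ \emph{flat} if it contains no Dirichlet node and there is a map $\xi\colon B\to\R^d$ with $\xi(z)=0$ such that
\[
|\xi(x)-\xi(y)|\le\nu\dist(x,y),\qquad\dist(x,y)\le\nu\big(|\xi(x)-\xi(y)|+H\big)\qquad\text{for }x,y\in B,
\]
and such that every point of $\R^d$ of norm at most $\rho/\nu$ lies within distance $\nu H$ of $\xi(B)$.

\begin{assumption}[Flatness]\label{ass:flat}
The ball $B(z_T,\rho)$ is flat for all but at most $H^{-d}/|\log H|$ elements $T\in\TH$.
\end{assumption}

This condition does not involve $K$. For the finite element meshes of Section~\ref{sec:network}, one takes $\xi(x)=x-z$, and only the $O(\rho H^{-d})$ elements near the boundary are exceptional. The same choice works for a network in such a domain if its nodes are $CH$-dense and its graph distance is at most $C(|x-y|+H)$. The assumption also allows for finitely many sheets of this kind that are joined along curves, as in corrugated cardboard.

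\subsection{Effective matrices}
Fix a flat ball with its map $\xi$. We call a half-open axis-parallel cube $Q\subset\R^d$ of side length $\ell$ \emph{admissible} if $\ell\ge C_0H$ and $Q\subset\{|y|\le c_0\rho\}$, where $C_0$ is a large and $c_0$ a small constant. We set $\N_Q\coloneqq\xi^{-1}(Q)$ and write $Q$ instead of $\N_Q$ in subscripts. The $2^{id}$ dyadic subcubes of $Q$ of depth $i$ form the set $\mathcal D_i(Q)$.

Let $x_Q$ be a node that is mapped to within $\nu H$ of the center of $Q$. Flatness gives $B(x_Q,c\ell)\subset\N_Q\subset B(x_Q,C\ell)$ with $c\ell\ge H$. Hence, $m(\N_Q)\simeq|Q|$. For disjoint cubes of equal size, the balls $B(x_Q,C\kappa\ell)$ have bounded overlap. Consequently, there is a power of two $C_1$ such that, for $x\in\N_Q$, we have $\N_Q\subset B(x,C_1\ell)$ and
\begin{equation}\label{eq:cubeP}
\sum_{P\in\mathcal D_i(Q)}\min_t|v-t|_{M,P}^2\le C4^{-i}\|v\|_{x,C_1\ell}^2,
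\end{equation}
provided that the cubes $P$ are admissible.

Let $V_0(Q)\subset V$ consist of the functions that vanish outside $\N_Q$ and at all nodes with a neighbor outside $\N_Q$. For $w\in V_0(Q)$, we have $K_xw=0$ for $x\notin\N_Q$, and
\begin{equation}\label{eq:cubeF}
|w|_M\le C\ell\,|w|_L.
\end{equation}
The latter follows from the Poincar\'e inequality on a ball around $x_Q$ of radius $C\ell$ whose mass is at least $2m(\N_Q)$.

For $i=1,\dots,d$, let $\chi_i^Q$ minimize $|\cdot|_{K,Q}$ over $\xi_i+V_0(Q)$. We define the effective matrix $\ba(Q)$ by
\[
\ba_{il}(Q)\coloneqq|Q|^{-1}(K_Q\chi_i^Q,\chi_l^Q)=|Q|^{-1}(K_Q\chi_i^Q,\xi_l).
\]
Since $|\nabla_x\xi_i|_x^2\le\nu^2m_x$, we have $0\le\ba(Q)\le C$.

Suppose that the cubes in $\mathcal D_j(Q)$ are admissible, and let $\bar\ba$ be the mean of their effective matrices. The components of $\chi'\coloneqq\xi+\sum_{P\in\mathcal D_j(Q)}(\chi^P-\xi)$ compete in the minimization on $Q$. By orthogonality,
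\begin{equation}\label{eq:defect}
\bar\ba_{il}-\ba_{il}(Q)=|Q|^{-1}\big(K(\chi_i'-\chi_i^Q),\chi_l'-\chi_l^Q\big),
\end{equation}
so that $\bar\ba\ge\ba(Q)$. With the Frobenius norm $|\cdot|$, we set
\[
E_j(Q)\coloneqq\tr(\bar\ba-\ba(Q))+2^{-jd}\sum_{P\in\mathcal D_j(Q)}|\ba(P)-\ba(Q)|^2.
\]
Such a cube $Q$ is called \emph{$j$-good} if $E_j(Q)\le4^{-j}$, and \emph{$j$-bad} otherwise.

\begin{lemma}[Packing of bad cubes]\label{l:pack}
The volumes of the $j$-bad dyadic subcubes of an admissible cube $Q_0$, including $Q_0$ itself, sum to at most $Cj4^j|Q_0|$.
\end{lemma}

\begin{proof}
Let $\Phi(Q)\coloneqq\tr\ba(Q)+|\ba(Q)|^2\in[0,C]$. Expanding the square, we get
\[
2^{-jd}\sum_{P\in\mathcal D_j(Q)}\Phi(P)-\Phi(Q)=E_j(Q)+2\,\ba(Q):(\bar\ba-\ba(Q))\ge E_j(Q),
\]
since both matrices in the last product are positive semi-definite. Thus, the numbers $\Phi_i\coloneqq\sum_{Q\in\mathcal D_i(Q_0)}|Q|\Phi(Q)$ satisfy $\sum_{Q\in\mathcal D_i(Q_0)}|Q|E_j(Q)\le\Phi_{i+j}-\Phi_i$. The sum over $i$ telescopes and is at most $Cj|Q_0|$.
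\end{proof}

\subsection{A three-ball inequality on good cubes}
We may rescale a $j$-good cube of side length $\ell$ to $Q=[0,1)^d$ by dividing lengths by $\ell$, the operator $M$ by $\ell^d$, and $L$ and $K$ by $\ell^{d-2}$. Then $H\le2^{-j}$. For $v\in V$, let $\bar v\in L^2(Q)$ be equal on each $P\in\mathcal D_j(Q)$ to the $M$-average of $v$ on $\N_P$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\|\bar v-t\|_{L^2(P)}\le C|v-t|_{M,P}\qquad\text{for all }t\in\R.
\end{equation}

\begin{lemma}[Approximate harmonicity]\label{l:harm}
Let $\psi\in C_c^\infty((0,1)^d)$, and let $j$ be sufficiently large depending on $\psi$. If $Q=[0,1)^d$ is $j$-good and $x_0\in\N_Q$, then $\ba(Q)\ge c$ and
\[
\Big|\int_Q\bar v\;\ba(Q):D^2\psi\Big|\le C_\psi\big(2^{-j}\|v\|_{x_0,C_1}+|Av|_{M,Q}\big)\qquad\text{for all }v\in V.
\]
\end{lemma}

\begin{proof}
Write $\chi\coloneqq\chi^Q$ and $e\coloneqq\chi-\xi$. We have $|\chi|_{L,Q}+|e|_L\le C$, and \eqref{eq:defect} gives $|\chi-\chi'|_L\le C2^{-j}$. Applying \eqref{eq:cubeF} on $Q$ and on its subcubes, we get
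\[
|e|_M\le|\chi-\chi'|_M+|\chi'-\xi|_M\le C2^{-j}.
\]
Choose a ball $B'$ around $x_Q$ of constant radius whose $\kappa$-fold enlargement lies in $\N_Q$. For a unit vector $p\in\R^d$, the Poincar\'e inequality gives
\[
(p\cdot\ba(Q)p)^{1/2}\ge c\min_t|p\cdot\chi-t|_{M,B'}\ge c\min_t|p\cdot\xi-t|_{M,B'}-C2^{-j}.
\]
The last minimum is bounded below, because $B'$ contains the nodes of two cubes of constant size on which the values of $p\cdot\xi$ differ by a constant. This proves $\ba(Q)\ge c$.

We normalize $\|v\|_{x_0,C_1}=1$ and write $\approx$ for equality up to an error $C_\psi2^{-j}$. Sums over $x$ run over $\N_Q$. For large $j$, the functions $\zeta\coloneqq\psi\circ\xi$, $\zeta_i\coloneqq\partial_i\psi\circ\xi$, and $\zeta_{il}\coloneqq\partial_{il}\psi\circ\xi$, extended by zero, belong to $V_0(Q)$ and are Lipschitz continuous along edges. For any $w$, the product rule and Taylor's formula give
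\begin{align*}
|\nabla_x(\zeta_iw)-\zeta_i(x)\nabla_xw-w(x)\nabla_x\zeta_i|_x&\le C_\psi H|\nabla_xw|_x,\\
\Big|\nabla_x\zeta-\sum_i\zeta_i(x)\nabla_x\xi_i\Big|_x+\Big|\nabla_x\zeta_i-\sum_l\zeta_{il}(x)\nabla_x\xi_l\Big|_x&\le C_\psi Hm_x^{1/2}.
\end{align*}
Also, $|\nabla_x\zeta_i|_x\le C_\psi m_x^{1/2}$. For the test function $\Psi\coloneqq\zeta+\sum_i\zeta_ie_i$, these estimates and $|e|_M\le C2^{-j}$ yield
\[
(Kv,\Psi)\approx\sum_{x,i}\zeta_i(x)(K_xv,\chi_i).
\]
Since $\zeta_iv\in V_0(Q)$, we have $(K\chi_i,\zeta_iv)=0$. The same estimates therefore give
\[
(Kv,\Psi)\approx-\sum_{x,i}v(x)(K_x\chi_i,\zeta_i)\approx-\sum_{x,i,l}v(x)\zeta_{il}(x)(K_x\chi_i,\xi_l).
\]
Note that $|(K_xw,\xi_l)|\le Cm_x^{1/2}|\nabla_xw|_x$. By the Cauchy--Schwarz inequality and \eqref{eq:cubeP}, we may replace $v\zeta_{il}$ on each $P\in\mathcal D_j(Q)$ by $\bar v$ times the mean of $\partial_{il}\psi$ on $P$. We may then replace $\chi$ by $\chi'$. As $(K_P\chi_i',\xi_l)=|P|\ba_{il}(P)$, we arrive at
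\[
(Kv,\Psi)\approx-\sum_P\int_P\bar v\;\ba(P):D^2\psi\approx-\int_Q\bar v\;\ba(Q):D^2\psi,
\]
where the last step uses $E_j(Q)\le4^{-j}$ and \eqref{eq:jensen}. Finally, we have $|(Kv,\Psi)|=|(MAv,\Psi)|\le C_\psi|Av|_{M,Q}$.
\end{proof}

\begin{lemma}[Three-ball inequality]\label{l:three}
For every $p\in\mathbb N$, there are a power of two $\Theta\ge4$ and an integer $j$, depending only on $p$ and the constants in the assumptions, with the following property. Let $Q$ be a $j$-good cube of side length $R/C_1$, and let $\xi(x)$ lie in the concentric cube of one third of that side length. For $v\in V$, the function $G(r)\coloneqq r^{-d}\|v\|_{x,r}^2$ satisfies
\[
G(R/\Theta)\le\tfrac14\Theta^{2p+1}G(R/\Theta^2)+\tfrac14\Theta^{-2p-1}G(R)+jR^{4-d}|Av|_{M,B(x,R)}^2.
\]
\end{lemma}

\begin{proof}
Fix a large $\Theta$. In this proof, $C$ may depend on $p$ but not on $\Theta$. Suppose that for every $j$ there is a counterexample, possibly on a different network. We rescale so that $Q=[0,1)^d$ and $R=C_1$, and we normalize $G(R/\Theta)=1$. Then
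\[
G(R)\le4\Theta^{2p+1},\qquad G(R/\Theta^2)\le4\Theta^{-2p-1},\qquad|Av|_{M,B(x,R)}\to0,\qquad H\to0
\]
as $j\to\infty$. Along a subsequence, $\xi(x)\to y_0$, $\ba(Q)\to\ba$, and $\bar v\rightharpoonup w$ in $L^2(Q)$. By Lemma~\ref{l:harm}, we have $c\le\ba\le C$ and $\ba:D^2w=0$ in the sense of distributions. In particular, $w$ is smooth in the interior of $Q$.

Let $\B_r$ be the Euclidean balls around $y_0$, and set $s\coloneqq R/(2\nu\Theta^2)$ and $r\coloneqq4\nu R/\Theta$. For large $\Theta$, we have $r\le1/6$. For large $j$, the nodes of all cubes in $\mathcal D_j(Q)$ that meet $\B_s$ lie in $B(x,R/\Theta^2)$. Hence, \eqref{eq:jensen} gives
\[
\|w\|_{L^2(Q)}\le C\Theta^{p+1/2},\qquad s^{-d/2}\|w\|_{L^2(\B_s)}\le C\Theta^{-p-1/2}.
\]
Let $\pi$ be the Taylor polynomial of $w$ of degree $p$ at $y_0$. Interior estimates give $|w-\pi|\le C|y-y_0|^{p+1}\Theta^{p+1/2}$ on $\B_{1/6}$. Moreover, $\sup_{\B_r}|\pi|\le C(r/s)^ps^{-d/2}\|\pi\|_{L^2(\B_s)}$. Therefore,
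\[
\sup_{\B_r}|w|\le C\Theta^p\big(\Theta^{-p-1/2}+s^{p+1}\Theta^{p+1/2}\big)+Cr^{p+1}\Theta^{p+1/2}\le C\Theta^{-1/2}.
\]

We transfer this bound back to the network. Fix a large $i$. For $j\ge i$ and $P\in\mathcal D_i(Q)$, let $v_P$ be the mean of $\bar v$ on $P$. By \eqref{eq:jensen},
\[
|v|_{M,P}^2\le C|P|v_P^2+C\min_t|v-t|_{M,P}^2,
\]
and $v_P$ converges to the mean of $w$ on $P$. For large $j$, the cubes $P\subset\B_r$ cover $\xi(B(x,2R/\Theta))$. We sum over them, use \eqref{eq:cubeP}, and let first $j$ and then $i$ tend to infinity. This gives
\[
\limsup_{j\to\infty}|v|_{M,B(x,2R/\Theta)}^2\le C\Theta^{-d-1}.
\]
Lemma~\ref{l:cacc} now implies $1=G(R/\Theta)\le C/\Theta+o(1)$, which is false for large $\Theta$.
\end{proof}

\subsection{Main result}
The three-ball inequality needs no constraints. Hence, only the bad scales contribute to the local dimension, and there are boundedly many of them on average.

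\begin{theorem}[Optimal approximation with fixed supports]\label{thm:main}
Let Assumptions~\ref{ass:K}, \ref{ass:N}, and~\ref{ass:flat} be satisfied. There is a constant $\tau_0$ such that
\[
\sum_{T\in\TH}(1+n_T(\tau_0))^2\le CH^{-d}.
\]
Consequently, $V_H^{\tau_0}$ has a basis of at most $CH^{-d}$ functions, each supported in a ball of radius $3H$. The stiffness matrix has at most $CH^{-d}$ non-zero entries, and
\[
|u-u_H|_L\le C\min\big\{H|g|_M,\ H^2(|g|_L+|g|_M)\big\}\qquad\text{for all }f=Mg\in\hat V.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:general}, the exceptional elements of Assumption~\ref{ass:flat} contribute at most $CH^{-d}(\log|\log H|)^2/|\log H|\le CH^{-d}$ to the sum. Among the other centers, choose a maximal subset with mutual distances larger than $c_0\rho/(2\nu)$. It has at most $C\rho^{-d}$ members, and we assign each non-exceptional element to a nearest member. It suffices to bound the sum over the elements assigned to one member by $C(\rho/H)^d$. Let $\xi$ be the map of its flat ball. These elements satisfy $|\xi(z_T)|\le c_0\rho/2$.

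Fix $p$ with $\omega\coloneqq2p+1+d\ge q+1$, and take $\Theta$ and $j$ from Lemma~\ref{l:three}. We use the $3^d$ shifted dyadic grids
\[
\big\{2^iH\big([0,1)^d+l+(-1)^it\big)\with i\in\Z,\ l\in\Z^d\big\},\qquad t\in\{0,\tfrac13,\tfrac23\}^d.
\]
Each grid is nested. For each $i$, every point lies in the middle third of a cube of side length $2^iH$ from one of the grids. Let $R_k\coloneqq\Theta^kH$, and let $k^*$ be the largest $k$ with $R_k\le\rho$. For each $k$, choose such a cube of side length $R_{k+1}/C_1$ for the point $\xi(z_T)$. We call $k$ \emph{regular} if this cube is $j$-good, and we let $J_T$ be the number of irregular $k$ with $1\le k<k^*$.

We first show that $n_T(\tau_0)\le C(1+J_T)$. Set $F_k\coloneqq\Theta^{-\omega k}\|v\|_{z_T,R_k}^2$. By \eqref{eq:b}, we have $F_{k^*}\le Cb_T(v)$. For regular $k$, Lemma~\ref{l:three} with $R=R_{k+1}$ and \eqref{eq:b} give
\[
F_k\le\tfrac14(F_{k-1}+F_{k+1})+C\Theta^{-k}b_T(v).
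\]
For any $k$ with $k_0\le k<k^*$, where $k_0\ge1$ is a constant, Lemma~\ref{l:step} with $\delta=\Theta^{-\omega}/4$ gives
\[
F_k\le\tfrac14F_{k+1}+C\Theta^{-k}b_T(v)
\]
on a subspace of codimension at most $C$. We use the second inequality for $k=k_0$ and for irregular $k$, and the first one otherwise. On a subspace of codimension at most $C(1+J_T)$, summation yields
\[
\sum_{k=k_0}^{k^*-1}F_k\le\frac12\sum_{k=k_0}^{k^*-1}F_k+Cb_T(v).
\]
Thus, $F_{k_0}\le Cb_T(v)$ on this subspace, and \eqref{eq:minmax} proves the claim for a suitable $\tau_0$.

It remains to bound $\sum_TJ_T^2$. For all but boundedly many $k$, the chosen cube and its subcubes of depth $j$ are admissible. Hence, $J_T$ is at most a constant plus the number of $j$-bad cubes of the $3^d$ grids that contain $\xi(z_T)$. An admissible cube $Q$ contains at most $C|Q|H^{-d}$ of the points $\xi(z_T)$. For each grid, nestedness and Lemma~\ref{l:pack} give
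\begin{align*}
\sum_T\big(\#\{Q\text{ bad}\with\xi(z_T)\in Q\}\big)^2
&\le CH^{-d}\sum_{Q\text{ bad}}\ \sum_{P\subset Q\text{ bad}}|P|\\
&\le CH^{-d}\sum_{Q\text{ bad}}|Q|\le C(\rho/H)^d.
\end{align*}
In the last step, we applied Lemma~\ref{l:pack} to the maximal bad cubes, which are disjoint. At most $C(\rho/H)^d$ elements are assigned to the member, so the bound on the sum follows. The error estimate is Theorem~\ref{thm:error}.
\end{proof}

\begin{remark}[Optimality]
The order $H^{-d}$ cannot be lowered, even with global basis functions. For $2H\le R\le\rho$, there are $cR^{-d}$ non-interacting functions $\max\{0,R-\dist(\cdot,z_T)\}$ in $V$. Hence, $A$ has at least $cR^{-d}$ eigenvalues below $CR^{-2}$. Any space of smaller dimension is $K$-orthogonal to some $u\ne0$ in the span of the corresponding eigenfunctions, and $|u|_K\ge cR|Au|_M$.
\end{remark}

\section{Lower bounds}\label{sec:lower}

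We now show that flatness cannot be dropped from Theorem~\ref{thm:main}, and that its bound on the average cannot be made uniform. Both results apply to arbitrary spaces, regardless of how they are computed. In this section, $c$ and $C$ are absolute constants unless stated otherwise.

\subsection{General networks}
For a subspace $W\subset V$, we define
\[
\err(W)\coloneqq\sup_{f\ne0}\ \min_{w\in W}\frac{|u-w|_L}{|f|_{M^{-1}}}.
\]

\begin{theorem}[Necessity of an overhead]\label{thm:lower}
There is a constant $r_*$ with the following property. Let $n\ge3$, let $r\ge\max\{2n,r_*\}$ be a power of two, and let $H\coloneqq r^{1-(4n)^n}$. There is a network with a weighted graph Laplacian $K$ that satisfies Assumptions~\ref{ass:K} and~\ref{ass:N} with $d=3$ and absolute constants, such that the following holds for all $\ell\ge1$. If $W$ is spanned by at most $cn(\ell H)^{-3}$ functions with supports of diameter at most $\ell H$, then
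\[
\err(W)\ge rH\ge H^{1-(4n)^{-n}}.
\]
\end{theorem}

For fixed $n$ and $r\to\infty$, this shows that the loss $\theta$ in Theorem~\ref{thm:general} is unavoidable. For $r\simeq n\to\infty$, we have $\log|\log H|\simeq n\log n$. An error of order $H$ with supports of diameter $O(H)$ then requires on average at least a constant multiple of $\log|\log H|/\log\log|\log H|$ functions per element.

\begin{proof}
\emph{Step 1: The network.} Let $r_n\coloneqq r$, $r_{j-1}\coloneqq r_j^{4n}$, and $N_j\coloneqq r_{j-1}/r_j$ for $j=1,\dots,n$. The nodes are
\[
(t,y,s)\in\Z_{r_0}\times\Z_{r_0}\times\prod_{j=1}^n\Z_{N_j}.
\]
Each \emph{sheet} $\{s=\text{const}\}$ carries the edges of the periodic square lattice. On the \emph{level-$j$ lines} $t=(k+\frac12)r_j$, we join $(t,y,s)$ to $(t,y,s+e_j)$ by a \emph{rung} whenever $s_j\equiv k\pmod2$. Lines of different levels are distinct, so every node has degree four or five. All edges have length $1/r_0$, so that $H=r/r_0$. We let $\Gamma\coloneqq\{y=0\}$. Below, we count distances in edges and normalize $L$ to have unit weights. Then $|f|_{M^{-1}}\le r_0\|f\|_{\ell^2}$.

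\emph{Step 2: The assumptions.} Locality is clear, and the Friedrichs inequality holds along each line in the $y$-direction. Fix a node $(t^0,y^0,s^0)$ and an integer radius $R$ with $r_j\le R\le r_{j-1}$. Let $I$ and $J$ be the cyclic intervals of radius $R$ around $t^0$ and $y^0$. Call two labels in $\Z_{N_i}$ adjacent if a level-$i$ line in $I$ joins them. Let $S_i$ be the set of labels that can be reached from $s_i^0$ in at most $1+R/r_i$ such steps, and set $X\coloneqq I\times J\times\prod_iS_i$. Two consecutive steps in the same direction use different lines, which are at least $r_i$ apart. Hence, the ball of radius $R$ lies in $X$.

For $i>j$, we have $S_i=\Z_{N_i}$. Further, $\#S_j\simeq R/r_j$. For $i<j$, we have $\#S_i\le5$, and $\#S_i>1$ for at most two such $i$, because $I$ contains at most one line of level at most $j-2$. With $R_i\coloneqq\min\{r_i,R\}$, it follows that
\begin{equation}\label{eq:box}
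\#X\simeq R^3/r,\qquad\sum_{i\,:\,\#S_i>1}\#S_i\,R_i\le CR.
\end{equation}
Given two adjacent labels in $S_i$, every $t\in I$ is within distance $2R_i$ of a line in $I$ that joins them. By \eqref{eq:box}, $X$ has diameter at most $CR$. As $\#\N=r_0^3/r$, this proves the volume growth; for $R\le Cr$, a single sheet provides the lower bound.

Let $\bar v(s)$ be the mean of $v$ on $I\times J\times\{s\}$, and let $E$ be the sum of the squared increments of $v$ over the edges in $X$. The Poincar\'e inequality in each sheet gives $\sum_X(v-\bar v)^2\le CR^2E$. For adjacent sheets $s$ and $s+e_i$, we sum increments in the $t$-direction up to a nearest joining line. This bounds $\#(I\times J)\,|\bar v(s+e_i)-\bar v(s)|^2$ by $CR_i^2$ times the part of $E$ that belongs to these two sheets and their common rungs. We now use the Poincar\'e inequality on the paths or cycles $S_i$ and the subadditivity of the variance on product spaces. With \eqref{eq:box}, we obtain
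\[
\min_{a\in\R}\sum_X(\bar v-a)^2\le C\sum_{i\,:\,\#S_i>1}(\#S_i\,R_i)^2E\le CR^2E.
\]
This proves the Poincar\'e inequality of Assumption~\ref{ass:N}.

\emph{Step 3: Explicit solutions.} Let $\omega_j\coloneqq2\pi/r_j$, and define $\mu_j>0$ by $\cosh\mu_j=2-\cos\omega_j$, so that $\mu_j\simeq1/r_j$. We set
\[
\psi_j(t,y)\coloneqq\Big(1-\frac2{r_j}\Big)t+\frac{\cos(\omega_jy)\sinh(\mu_jt)}{2\sinh(\mu_jr_j/2)}\qquad\text{for }|t|\le r_j/2,
\]
and extend by $\psi_j(t+r_j,y)=-\psi_j(t,y)$. The five-point Laplacian $\Delta\psi_j$ vanishes off the level-$j$ lines. On the line $t=(k+\frac12)r_j$, we have
\[
-(-1)^k\Delta\psi_j=2-4/r_j+\cos(\omega_jy)\sinh(\mu_j)\coth(\mu_jr_j/2)\in[1,3].
\]
The function $w_j\coloneqq r_js_j+(-1)^{s_j}\psi_j(t,y)$ is well defined modulo $r_{j-1}$ and has bounded increments. Its increment along a level-$j$ rung is $2-\cos(\omega_jy)\in[1,3]$, and it is constant along all other rungs. We give the edges in the sheets the weight one. Each level-$j$ rung gets the quotient of the last two quantities in $[1,3]$ as its weight. This defines $K$, with weights in $[\frac13,3]$, and the increments of each $w_j$ satisfy $Kw_j=0$ at every node.

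Choose a $1$-periodic $\Phi\in C^2(\R)$ with $|\Phi|,|\Phi'|\le1$ and $|\Phi''|\le Cn$, such that $\Phi'=\pm1$ at distance at least $1/(100n)$ from $\frac12\Z$. Fix a smooth $1$-periodic $\eta$ with $\eta(0)=0$ and $\eta=1$ on $[\frac14,\frac34]$. By Taylor's formula, the functions
\[
u_j\coloneqq\eta(y/r_0)\,r_{j-1}^2\,\Phi(w_j/r_{j-1})\in V
\]
satisfy $|Ku_j|\le Cn$ at every node.

\emph{Step 4: Local independence.} Since $|\psi_j|\le r_j$, on at least half of the sheets $\Phi$ is affine with slope $\pm1$ on the range of $w_j/r_{j-1}$ for all $j$. In these sheets, choose at least $c\,\#\N/n$ disjoint segments of $2n$ consecutive nodes in the $y$-direction, with odd $t$ and $\frac14\le y/r_0\le\frac34$. On such a segment,
\[
u_j=\text{const}+A_j\cos(\omega_jy),\qquad|A_j|\ge c\,r_{j-1}/r_j.
\]
The increments $u_j(y+1)-u_j(y)=-2A_j\sin(\omega_j/2)\sin(\omega_j(y+\frac12))$ thus have modulus at least $c\,r_{j-1}r_j^{-3}$.

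Let $a\in\R^n$ be a unit vector, choose $j$ with $|a_j|\ge n^{-1/2}$, and let $\mathsf S$ be the shift in $y$. We apply $\prod_{i\ne j}(\mathsf S+\mathsf S^{-1}-2\cos\omega_i)$ to the $2n-1$ increments of $\sum_ia_iu_i$ and evaluate at the middle one. This operator has norm at most $4^{n-1}$ in $\ell^\infty$ and annihilates the terms with $i\ne j$. Since $|2\cos\omega_j-2\cos\omega_i|\ge4r_j^{-2}$, some increment of $\sum_ia_iu_i$ on the segment has modulus at least
\begin{equation}\label{eq:indep}
c\,n^{-1/2}r_{j-1}r_j^{-2n-1}\ge c\,n^{-1/2}r^{2n-1}.
\end{equation}

\emph{Step 5: Counting.} By the volume growth, a support of diameter at most $\ell H$ meets at most $C(\ell H)^3\#\N/n$ segments. If the constant $c$ in the theorem is small, at least half of the segments therefore meet fewer than $n$ of the supports. Let $v_1,\dots,v_n\in W$. On each of these segments, $\sum_ia_iv_i$ vanishes for some unit vector $a$. By \eqref{eq:indep} and the Cauchy--Schwarz inequality,
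\[
\sum_{j=1}^n|u_j-v_j|_L^2\ge c\,n^{-2}r^{4n-2}\,\#\N.
\]
Since $\|Ku_j\|_{\ell^2}^2\le Cn^2\#\N$, we conclude that $\err(W)^2\ge c\,n^{-5}r^{4n-2}r_0^{-2}\ge c\,r^3H^2$. For large $r_*$, this is at least $r^2H^2$.
\end{proof}

\subsection{Elliptic equations in three dimensions}
Let $\Omega\coloneqq(-1,1)^3$, and let $\B_R$ be the Euclidean ball of radius $R$ around the origin. For a coefficient $a$ and $f\in L^2(\Omega)$, let $u_f\in H_0^1(\Omega)$ solve $-\Div(a\nabla u_f)=f$.

\begin{theorem}[No uniform bound per element]\label{thm:uniform}
Let $n\in\mathbb N$ and $S>0$. For every sufficiently small $H$, there are a symmetric coefficient with $\frac14\le a\le6$ and an $n$-dimensional space $\mathcal F\subset L^2(\Omega)$ such that
\begin{equation}\label{eq:large}
\|\nabla u_f\|_{L^2(\B_H)}\ge SH\|f\|_{L^2(\Omega)}\qquad\text{for all }f\in\mathcal F.
\end{equation}
Consequently, if the restriction of $W\subset H_0^1(\Omega)$ to $\B_H$ has dimension less than $n$, there is an $f\ne0$ with $\|\nabla(u_f-w)\|_{L^2(\Omega)}\ge SH\|f\|_{L^2(\Omega)}$ for all $w\in W$.
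\end{theorem}

\begin{proof}
We work in $\R^3$ with $H=1$. For $l\ge1$, let $Z_l$ be the homogeneous harmonic polynomial $|x|^lP_l(e\cdot x/|x|)$ with some axis $e$, where $P_l$ is the Legendre polynomial. The zeros of $P_l$ are simple and lie in $(-1,1)$, so that $\nabla Z_l\ne0$ away from the origin. We say that a solution of $\Div(a\nabla u)=0$ in a ball \emph{ends with} $h$ if $a=I$ and $u=h$ near the boundary. We extend $a$ and $u$ outward shell by shell.

\emph{Step 1: Gluing.} Let $h_0$ and $h_1$ be harmonic near $\{1\le|x|\le2\}$, have zero flux through spheres, and be sufficiently close to $Z_l$ in $C^1$. Let $u\coloneqq h_0+\eta(h_1-h_0)$, where the smooth function $\eta$ is zero near the inner and one near the outer sphere. Then $\Delta u$ is small, has mean zero, and is compactly supported in the open shell. Bogovski\u{\i}'s operator \cite[Sec.~III.3]{Gal11} provides a smooth, compactly supported field $F$ with $\Div F=-\Delta u$ and $\|F\|_{W^{1,4}}\le C\|\Delta u\|_{L^4}$. In particular, $F$ is uniformly small, while $p\coloneqq\nabla u$ is bounded away from zero. The matrix
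\[
a\coloneqq I+\frac{F\otimes p+p\otimes F}{|p|^2}-\frac{F\cdot p}{|p|^4}\,p\otimes p
\]
satisfies $\frac12\le a\le2$ and $a\nabla u=\nabla u+F$. Thus, a solution that ends with $h_0$ can be extended to one that ends with $h_1$. By scaling, this works on every shell $\{R\le|x|\le2R\}$ and for every non-zero multiple of $Z_l$.

\emph{Step 2: Lowering the degree.} Suppose that a solution ends with $Z_l$, where $l\ge2$ and, without loss of generality, the axis is $e_3$. We extend it so that it ends with a non-zero multiple of $Z_{l-1}$ with axis $e_1$.

We use the coefficients $I+b\,\vartheta\otimes\vartheta$ with $\vartheta\coloneqq e\times x/|x|$ and $b\in\{5,-\frac12\}$. Let $Y$ be a spherical harmonic of degree $k$ and azimuthal order $m$ about $e$. Then $y(\log|x|)Y$ is a solution if
\[
y''+y'=\big(k(k+1)+bm^2\big)y,
\]
and the transmission conditions on spheres ask for the continuity of $y$ and $y'$. If $y$ and $y'$ are initially positive, $y$ grows like $|x|^\beta$, where $\beta>0$ solves $\beta(\beta+1)=k(k+1)+bm^2$.

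By Step 1, we may let the solution end with $Z_l+\delta U$, where $U\coloneqq\operatorname{Re}(x_1+ix_2)^{l-1}$ and $\delta>0$ is small. We first add a shell with $b=5$ and $e=e_3$. There, $Z_l$ remains a solution, while the part of degree $l-1$ grows with an exponent $\beta>l$, because $5(l-1)^2>2l$. As the ratio of the radii of this shell tends to infinity, the normalized Cauchy data on its outer sphere tend to $(U,\beta U)$.

We then add a shell with $b=-\frac12$ and $e=e_1$. Among the harmonics of degree $l-1$, the one with $m=0$ now has the strictly largest exponent, namely $l-1$. It occurs in the expansion of $U$ because $U(e_1)\ne0$. We choose first the second shell and then the first shell sufficiently thick. The normalized Cauchy data on the outermost sphere are then as close as we wish to those of $Z_{l-1}$ with axis $e_1$. They only involve the degrees $l-1$ and $l$. Hence, the harmonic continuation to the next dyadic shell is close to a multiple of $Z_{l-1}$, and Step 1 applies.

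\emph{Step 3: Cutting off.} Suppose that a solution ends with a multiple of $Z_1$. We continue with the coefficient that has the radial eigenvalue $1$ and the tangential eigenvalue $\frac14$. Then $y''+y'=y/2$, so that $|u|+|x||\nabla u|=O(|x|^\beta)$ with $\beta=(\sqrt3-1)/2<\frac12$. Multiplying $u$ by a smooth radial cut-off at radius $R$ creates a source term of $L^2$-norm $O(R^{\beta-1/2})$. This is arbitrarily small for large $R$.

\emph{Step 4: Induction.} We construct $a$ and compactly supported functions $u_1,\dots,u_n$ whose gradients are orthonormal in $L^2(\B_1)$. Their source terms $f_i\coloneqq-\Div(a\nabla u_i)$ will have disjoint supports and norms at most $1/S$. We start with $a=I$. Suppose that $u_1,\dots,u_{k-1}$ are supported in $\B_R$, where $R\ge1$, and that $a=I$ outside $\B_R$.

For a harmonic polynomial $P$, the Lax--Milgram lemma gives a unique solution $h_P$ of $\Div(a\nabla h_P)=0$ in $\R^3$ with $h_P-P=O(1/|x|)$. By linearity, there is a non-zero $P\in\spn\{Z_1,\dots,Z_k\}$, with a common axis, such that $\nabla h_P$ is orthogonal to $\nabla u_1,\dots,\nabla u_{k-1}$ in $L^2(\B_1)$. For smooth coefficients, a solution that is constant on an open subset of a connected domain is constant \cite{Aro57}. Our coefficient is smooth on each of finitely many closed shells. Applying this result shell by shell, with the coefficient of each shell extended smoothly inward, we see that $h_P$ is not constant on $\B_1$. We normalize $\|\nabla h_P\|_{L^2(\B_1)}=1$.

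On a distant dyadic shell, the rescaled function $h_P$ is close to a multiple of $Z_l$, where $l=\deg P$. We apply Step 1, then Step 2 repeatedly, and finally Step 3. This produces $u_k$ and changes $a$ only outside $\B_R$, so the earlier functions are not affected. We reset $a=I$ outside a ball that contains the support of $u_k$.

After $n$ steps, we rescale $x\mapsto Hx$, where $H$ is so small that all supports lie in $\Omega$. The span $\mathcal F$ of the source terms satisfies \eqref{eq:large}. For the last claim, choose a non-zero $f\in\mathcal F$ such that $\nabla u_f$ is orthogonal to $\nabla W$ in $L^2(\B_H)$.
\end{proof}

\begin{remark}[Networks and scalar coefficients]
Since $\mathcal F$ is finite-dimensional, \eqref{eq:large} persists, with $S/2$ in place of $S$, along any approximation for which the solutions converge weakly in $H_0^1(\Omega)$. Hence, the theorem also holds for sufficiently fine finite element discretizations, which are flat networks. It also holds for scalar coefficients of a fixed, sufficiently large contrast, as considered in \cite{Ye26}. Indeed, by \cite{MS69}, every symmetric coefficient with $\frac14\le a\le6$ is the $G$-limit of scalar coefficients that lie between two absolute positive constants.
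\end{remark}

\section{Conclusion}

The logarithmic overhead of multiscale methods is not a property of the approximation problem. With supports of fixed size, $O(\log|\log H|)$ functions per element give the optimal order on general networks. On flat networks, which include finite element discretizations with arbitrary coefficients of bounded contrast, a bounded average number suffices. Flatness cannot be dropped, and in three dimensions the average cannot be replaced by the maximum. We have not closed the triple-logarithmic gap between Theorems~\ref{thm:general} and~\ref{thm:lower}, and we have not treated the uniform bound for planar equations. The constants depend on the contrast, and the compactness argument does not make those of Theorem~\ref{thm:main} explicit.

\end{document}
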